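\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\nonN}{\mathrm{non}(\mathcal{N})}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rann}{\operatorname{r.ann}}
\newcommand{\sspan}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
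\newtheorem{defnintro}[thmintro]{Definition}

\title[Amenability and paradoxical bases]{Amenability and paradoxical bases of $\mathbb{K}$-algebras of uncountable dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ara, Li, Lled\'o and Wu, an algebra of countable dimension is amenable if and only if it has a non-paradoxical basis, if and only if it has an invariant dimension-measure. We study this alternative in arbitrary dimension. We prove a version for a prescribed basis of any algebra, and we remove the countability hypothesis for domains, simple algebras and algebras all of whose modules are amenable. The hypothesis cannot be removed in general: over every field there is an amenable algebra all of whose bases are paradoxical. Over an uncountable field this already happens in dimension $\aleph_1$. Over a countably infinite field it happens in dimension $\aleph_1$ exactly when the real line is a union of $\aleph_1$ meagre sets.
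\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classical theory of amenable groups rests on the equivalence of three properties: the existence of almost invariant finite sets, the absence of paradoxical decompositions, and the existence of an invariant mean. This equivalence, due to Tarski and F\o lner (see \cite{Folner,Wagon}), holds for groups of every cardinality. For algebras over a field $\K$, finite sets are replaced by finite-dimensional subspaces, and Elek \cite{Elek} found linear counterparts of the other two properties. Both refer to a linear basis, which plays the part of the underlying set of the group. He proved the equivalence for finitely generated unital algebras without zero-divisors.

Ara, Li, Lled\'o and Wu extended his result to all algebras of countable dimension. Their theorem \cite[Theorem~2 and Corollary~4.7]{ALLW} says that for such an algebra $\cA$ the following conditions are equivalent (the definitions are recalled in Section~\ref{sec:fixed}):
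\begin{itemize}
\item[(A)] $\cA$ is algebraically amenable.
\item[(N)] Some basis of $\cA$ is not paradoxical.
\item[(M)] There is an invariant dimension-measure on $\cA$ associated to some basis.
\end{itemize}
Their proof gives (M)$\Rightarrow$(N)$\Rightarrow$(A) in every dimension. For the converse in uncountable dimension they obtain a local statement \cite[Theorem~4.6]{ALLW}, in which the basis and the measure depend on a countably dimensional space of multipliers fixed in advance. Subsequent work has treated, among other things, semigroup algebras \cite{ALM}, rank conditions \cite{LO} and the dependence on the ground field \cite{Greenfeld}. As far as we know, it has not been decided whether one basis can serve the whole algebra. We answer this question here.

\begin{defnintro}
We say that $\cA$ \emph{satisfies the Tarski alternative} if (A), (N) and (M) are equivalent for $\cA$. A \emph{F\o lner basis} of $\cA$ is a basis $B$ such that, for all finite $\cF\subset\cA$ and $\varepsilon>0$, some finite subset of $B$ spans an $(\cF,\varepsilon)$-F\o lner subspace.
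\end{defnintro}

Our first result needs no hypothesis on the algebra and involves no change of basis.

\begin{thmintro}[cf.\ Theorem~\ref{thm:fixed}]
For any basis $B$ of any $\K$-algebra $\cA$, the following are equivalent:
\begin{enumerate}
\item $B$ is a F\o lner basis.
\item There is no $q\geq 1$ for which $q+1$ copies of $B$ can be moved piecewise into $q$ linearly independent families.
\item There is an invariant dimension-measure on $\cA$ associated to $B$.
\end{enumerate}
\end{thmintro}

The problem is therefore to construct F\o lner bases. This can be done for large classes of algebras, whatever their dimension.

\begin{thmintro}[cf.\ Theorem~\ref{thm:positive} and Corollary~\ref{cor:polynomial}]
A $\K$-algebra $\cA$ satisfies the Tarski alternative in each of the following cases:
\begin{enumerate}
\item Every nonzero right ideal has dimension $\dim\cA$; for example, $\cA$ has no zero-divisors.
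\item $\cA$ is simple.
\item Every nonzero left $\cA$-module is amenable; for example, $\cA$ is commutative or satisfies a polynomial identity.
\end{enumerate}
Moreover, an arbitrary algebra $\cA$ is amenable if and only if the polynomial algebra over $\cA$ in $\max(\dim\cA,\aleph_0)$ variables satisfies {\rm (N)}, if and only if that algebra satisfies {\rm (M)}.
\end{thmintro}

One would like to drop all these hypotheses. Our main result shows that this is impossible. Let $\covM$ be the least number of meagre sets covering the real line, and let $\nonN$ be the least size of a set of reals that is not Lebesgue null. Both lie between $\aleph_1$ and $2^{\aleph_0}$. Put
\[
\tau(\K):=\begin{cases}\aleph_1&\text{if $\K$ is uncountable,}\\ \covM&\text{if $\K$ is countably infinite,}\\ \nonN&\text{if $\K$ is finite.}\end{cases}
\]

\begin{thmintro}[cf.\ Theorem~\ref{thm:counter}]\label{intro:counter}
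For every field $\K$ and every cardinal $\lambda\geq\tau(\K)$, there is a unital, properly algebraically amenable $\K$-algebra of dimension $\lambda$ all of whose bases are paradoxical. If $\K$ is uncountable, there is a primitive such algebra of dimension $\aleph_1$.
\end{thmintro}

No axiom beyond ZFC is used here. For countable fields the appearance of set theory cannot be avoided, because we also extend the alternative to all algebras of dimension $\aleph_1$ when $\covM>\aleph_1$ (Theorem~\ref{thm:aleph1}). Together these results give the following.

\begin{corintro}[cf.\ Section~\ref{sec:counter}]\label{intro:cor}
Let $\K$ be a field.
\begin{enumerate}
\item If $\K$ is uncountable, then all $\K$-algebras of dimension $\lambda$ satisfy the Tarski alternative if and only if $\lambda\leq\aleph_0$.
\item If $\K$ is countably infinite, then all $\K$-algebras of dimension $\aleph_1$ satisfy the Tarski alternative if and only if $\covM>\aleph_1$.
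\item If $\K$ is finite or countably infinite, then the Tarski alternative for all $\K$-algebras of dimension $\aleph_1$ is independent of {\rm ZFC}.
\end{enumerate}
\end{corintro}

Two finer points remain open. For countable $\K$ we only locate the least dimension of a counterexample between $\min(\covM,\aleph_2)$ and $\tau(\K)$. We also do not know whether (N) implies (M) for all algebras.

The construction behind Theorem~\ref{intro:counter} owes a central idea to Koszmider's counterexample to Anderson's conjecture on pure states \cite{Koszmider}. From his paper we take a direct sum of tensor powers with factors indexed by binary words, which produces many subspaces with the finite intersection property. For finite fields we also borrow his comparison of polynomial with exponential growth. He estimates angles between subspaces and single vectors of an orthonormal basis. We need instead a rank estimate for all finite subsets of a linear basis at once, and this requires different arguments. The positive results use Rado's theorem on independent transversals \cite{Rado} and a lemma of Amitsur \cite{Amitsur}.

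\medskip
\noindent\textbf{Contents:} Section~\ref{sec:fixed} treats a fixed basis, and Section~\ref{sec:positive} constructs F\o lner bases. In Section~\ref{sec:sparse} we build families of subspaces to which no basis is adapted. They are turned into algebras in Section~\ref{sec:counter}.

\medskip
\noindent\textbf{Notations:} Algebras are nonzero and associative, but need not be unital; $\widetilde{\cA}$ is the unitization of $\cA$. The linear span of a set $S$ is $\sspan{S}$. For $\cF\subset\cA$ we put $\cF^+:=\cF\cup\{1\}\subset\widetilde{\cA}$, and $\cF^+W:=\sum_{a\in\cF^+}aW$ for a subspace $W$. For $P\subset\widetilde{\cA}$ we put $\rann(P):=\{a\in\cA:Pa=0\}$. A line is a one-dimensional subspace, and $\N=\{1,2,\dots\}$.

\section{Paradoxical decompositions and dimension-measures for a fixed basis}\label{sec:fixed}

We begin with the definitions of \cite[Sections~3 and~4]{ALLW}. Given a finite set $\cF\subset\cA$ and $\varepsilon>0$, a nonzero finite-dimensional subspace $W$ of a left $\cA$-module is \emph{$(\cF,\varepsilon)$-F\o lner} if
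\[
\dim\cF^+W\leq(1+\varepsilon)\dim W .
\]
The module is \emph{amenable} if it has such a subspace for all $\cF$ and $\varepsilon$, and $\cA$ is \emph{(algebraically) amenable} if it is amenable as a left module over itself (cf.\ \cite[Remark~3.2]{ALLW}). An infinite-dimensional algebra is \emph{properly} amenable if and only if these subspaces can be taken of arbitrarily large dimension \cite[Proposition~3.5]{ALLW}.

\begin{definition}\label{def:measure}
An \emph{invariant dimension-measure} on $\cA$ associated to a basis $B$ is a function $\mu$ from the subspaces of $\cA$ to $[0,1]$ such that:
\begin{enumerate}
\item[(i)] $\mu(\cA)=1$;
\item[(ii)] $\mu(U\oplus V)\geq\mu(U)+\mu(V)$ whenever $U\cap V=0$;
\item[(iii)] $\sum_k\mu(\sspan{L_k})=1$ for each finite partition $B=\bigsqcup_kL_k$;
\item[(iv)] $\mu(aV)\geq\mu(V)$ whenever left multiplication by $a\in\cA$ is injective on $V$.
\end{enumerate}
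\end{definition}

\begin{definition}
Let $\cF\subset\cA$ be finite and $p,q\in\N$. A \emph{$(p,q)$-decomposition} of a basis $B$ by $\cF$ consists of maps $g_1,\dots,g_p\colon B\to\cF^+$ and a partition of the indexed family $(g_j(b)b)_{b\in B,\,j\leq p}$ into $q$ linearly independent subfamilies. We call $B$ \emph{paradoxical} if it has a $(2,1)$-decomposition by some finite set.
\end{definition}

The fibres of $g_1$ and $g_2$ are two finite partitions of $B$, so a $(2,1)$-decomposition is the same as a paradoxical decomposition in the sense of \cite[Definition~4.1]{ALLW}.

Rado's theorem \cite{Rado} states that finite subsets $X_i$, $i\in I$, of a vector space admit a linearly independent choice $x_i\in X_i$ if and only if $\dim\sspan{\bigcup_{i\in J}X_i}\geq|J|$ for all finite $J\subset I$. (The case of infinite $I$ follows from the finite one by compactness.) For $(p,q)=(2,1)$, the next lemma is implicit in the proof of \cite[Proposition~4.4]{ALLW}.

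\begin{lemma}\label{lem:rado}
A basis $B$ has a $(p,q)$-decomposition by $\cF$ if and only if $q\dim\cF^+\sspan{S}\geq p|S|$ for every finite $S\subset B$.
\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let $\iota_1,\dots,\iota_q\colon\cA\to\cA^q$ be the coordinate embeddings, and put
\[
X_{b,j}:=\{\iota_l(ab):a\in\cF^+,\ l\leq q\}\qquad(b\in B,\ j\leq p).
\]
Let $J$ be a finite set of pairs $(b,j)$, with projection $S\subset B$. The corresponding sets span $(\cF^+\sspan{S})^q$, of dimension at least $p|S|\geq|J|$. Rado's theorem gives an independent choice, which specifies both $g_j(b)$ and the subfamily containing $(b,j)$.
\end{proof}

\begin{theorem}\label{thm:fixed}
Let $B$ be a basis of a $\K$-algebra $\cA$. Then the following conditions are equivalent:
\begin{enumerate}
\item $B$ is a F\o lner basis.
\item $B$ has no $(q+1,q)$-decomposition, for any $q\in\N$ and any finite $\cF\subset\cA$.
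\item There is an invariant dimension-measure on $\cA$ associated to $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1): By Lemma~\ref{lem:rado}, for all $\cF$ and $q$ there is a finite $S\subset B$ with $\dim\cF^+\sspan{S}<(1+1/q)|S|$.

(1)$\Rightarrow$(3): We use Elek's ultralimit formula, as in \cite[Theorem~4.6]{ALLW}. For each pair $i=(\cF,n)$ choose an $(\cF,1/n)$-F\o lner subspace $W_i=\sspan{S_i}$ with $S_i\subset B$. Let $\omega$ be an ultrafilter on the directed set of these pairs that contains all tails, and set
\begin{equation}\label{eq:mu}
\mu(V):=\lim_\omega\frac{\dim(V\cap W_i)}{\dim W_i}.
\end{equation}
Properties (i) and (ii) are immediate, and (iii) holds because $\sspan{L}\cap W_i=\sspan{L\cap S_i}$ for $L\subset B$. If $a$ is injective on $V$, then $a(V\cap W_i)$ is a subspace of $aV\cap(W_i+aW_i)$ of dimension $\dim(V\cap W_i)$. Hence
\[
\dim(aV\cap W_i)\geq\dim(V\cap W_i)-\dim\big((W_i+aW_i)/W_i\big),
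\]
which gives (iv).

(3)$\Rightarrow$(2): Given a $(p,q)$-decomposition by $\cF$, let $L_{j,a,l}$ be the set of $b\in B$ such that $g_j(b)=a$ and $(b,j)$ belongs to the $l$-th subfamily. For fixed $j$ these sets partition $B$, so $\sum_{j,a,l}\mu(\sspan{L_{j,a,l}})=p$. For fixed $l$, the subspaces $a\sspan{L_{j,a,l}}$ are independent and $a$ is injective on $\sspan{L_{j,a,l}}$. By (ii) and (iv), $\sum_{j,a}\mu(\sspan{L_{j,a,l}})\leq1$. Thus $p\leq q$.
\end{proof}

In particular, an algebra with a F\o lner basis satisfies (A), (N) and (M). Condition (2) cannot be restricted to $q=1$, even for finitely generated algebras.

\begin{example}
Let $\cA=M_3(\K)\times R$, where $R$ is the free unital algebra on $20$ generators. Let $B$ consist of the elements $(e_{ij},0)$ with $i\leq2$, the elements $(e_{3j},1)$, and the monomials of $R$. Two members of $B$ lie in a three-dimensional left ideal, so $B$ is not paradoxical.

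Now let $\cF$ consist of the matrix units and the generators of $R$, and let $S\subset B$ be finite. If the projection of $\sspan{S}$ to $R$ has dimension $d\geq1$, then $\dim\cF^+\sspan{S}\geq20d\geq2(d+9)\geq2|S|$. Otherwise $S$ consists of matrix units from the first two rows, and $\dim\cF^+\sspan{S}\geq\frac32|S|$. So $B$ has a $(3,2)$-decomposition, and no invariant dimension-measure is associated to it.
\end{example}

\section{Algebras with F\o lner bases}\label{sec:positive}

Every basis of a finite-dimensional algebra is a F\o lner basis. In the proofs of this section we may therefore assume that the algebras for which we construct a basis are infinite-dimensional.

\subsection{Moving F\o lner subspaces}
The aim is to make enough F\o lner subspaces independent of one another.

\begin{lemma}\label{lem:induction}
Let $\kappa=\dim\cA$ be infinite. Suppose that for all $\cF$, $\varepsilon$ and every subspace $C$ with $\dim C<\kappa$, there is an $(\cF,\varepsilon)$-F\o lner subspace $W\subset\cA$ with $W\cap C=0$. Then $\cA$ has a F\o lner basis.
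\end{lemma}

\begin{proof}
Fix an auxiliary basis, and list as $(\cF_\alpha,n_\alpha)_{\alpha<\kappa}$ all pairs consisting of a finite subset of it and a natural number. Recursively choose an $(\cF_\alpha,1/n_\alpha)$-F\o lner subspace $W_\alpha$ meeting $\sum_{\beta<\alpha}W_\beta$ trivially; this sum has dimension less than $\kappa$. The union of bases of the $W_\alpha$ extends to a basis of $\cA$. It is a F\o lner basis, since every finite subset of $\cA$ lies in the span of a finite subset of the auxiliary basis.
\end{proof}

The following is a form of Amitsur's lemma on locally linearly dependent operators \cite{Amitsur}. We include a proof.

\begin{lemma}\label{lem:amitsur}
Let $\kappa=\dim\cA$ be infinite. Let $W\subset\widetilde{\cA}$ and $V,C\subset\cA$ be subspaces such that $W$ is finite-dimensional, $\dim C<\kappa$, and $\dim wV=\kappa$ for all nonzero $w\in W$. Then there is $v\in V$ with $\dim Wv=\dim W$ and $Wv\cap C=0$.
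\end{lemma}

\begin{proof}
Let $\pi$ be a linear projection of $\cA$ onto $C$. The subspace $V_1:=\{v\in V:\pi(Wv)=0\}$ has codimension less than $\kappa$ in $V$, so $\dim wV_1=\kappa$ for all nonzero $w\in W$. Choose $v\in V_1$ for which $W_v:=\{w\in W:wv=0\}$ has least dimension. Clearly $Wv\cap C=0$.

Suppose that $W_v$ contains some $w_0\neq0$, and let $\rho$ be a projection of $\cA$ onto $Wv$. The space $\{u\in V_1:\rho(Wu)=0\}$ has finite codimension in $V_1$, so it contains an element $u$ with $w_0u\neq0$. If $w(v+u)=0$, then applying $\rho$ gives $wv=0$, and hence $wu=0$. So $W_{v+u}$ is a proper subspace of $W_v$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $\cA$ be an amenable $\K$-algebra satisfying one of the following conditions:
\begin{enumerate}
\item Every nonzero right ideal of $\cA$ has dimension $\dim\cA$.
\item $\cA$ is simple.
\item Every nonzero left $\cA$-module is amenable.
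\end{enumerate}
Then $\cA$ has a F\o lner basis.
\end{theorem}

\begin{proof}
Let $\kappa=\dim\cA$. Fix $\cF$, $\varepsilon$ and $C$ as in Lemma~\ref{lem:induction}.

(1) For $w\neq0$ the right ideal $\K w+w\cA$ has dimension $\kappa$, so $\dim w\cA=\kappa$. Apply Lemma~\ref{lem:amitsur} to an $(\cF,\varepsilon)$-F\o lner subspace $W$ and to $V=\cA$. Since $\dim\cF^+Wv\leq\dim\cF^+W$, the subspace $Wv$ is as required.

(2) The set $I:=\{a:\dim a\cA<\kappa\}$ is a two-sided ideal. If $I=0$, then (1) applies. If $I=\cA$, then $\rann(\cF)$ has codimension less than $\kappa$. It therefore contains a vector outside $C$, and this vector spans a F\o lner subspace.

(3) By Zorn's lemma there is a subspace $\fp\subset\widetilde{\cA}$ which is maximal subject to
\[
\dim\rann(P)=\kappa\quad\text{for all finite-dimensional }P\subset\fp .
\]
Clearly $1\notin\fp$. Since $\rann(P+xP)=\rann(P)$, maximality shows that $\fp$ is a left ideal. Let $w\in\widetilde{\cA}\setminus\fp$ and let $P\subset\fp$ be finite-dimensional. By maximality there is a finite-dimensional $P'$ with $P\subset P'\subset\fp$ and $\dim\rann(P'+\K w)<\kappa$. Thus left multiplication by $w$ on $\rann(P')$ has kernel of dimension less than $\kappa$, and consequently
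\[
\dim\big(w\cdot\rann(P)\big)=\kappa .
\]
Now lift an $(\cF,\varepsilon)$-F\o lner subspace of $\widetilde{\cA}/\fp$ to a subspace $W\subset\widetilde{\cA}$ with $W\cap\fp=0$, and put $P:=\cF^+W\cap\fp$. Lemma~\ref{lem:amitsur} gives $v\in\rann(P)$ with $Wv\cap C=0$ and $\dim Wv=\dim W$. Finally,
\[
\dim\cF^+Wv\leq\dim\cF^+W-\dim P\leq(1+\varepsilon)\dim Wv.\qedhere
\]
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] Condition (3) holds if all finitely generated subalgebras have subexponential growth, because for a nonzero vector $m$ of a module one of the spaces $(\cF^+)^n\K m$ is then $(\cF,\varepsilon)$-F\o lner. This covers commutative algebras and, more generally, PI algebras \cite[Chapter~10]{KL}.
\item[(ii)] The translation algebras of \cite[Section~6]{ALLW} also satisfy the Tarski alternative. Indeed, in the amenable case the F\o lner subspaces in the proof of \cite[Theorem~6.3]{ALLW} are spanned by matrix units, and the set of all matrix units in the algebra extends to a basis.
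\end{enumerate}
\end{remark}

After adjoining enough central variables, no hypothesis is needed.

\begin{corollary}\label{cor:polynomial}
Let $\cA$ be any $\K$-algebra and let $X$ be a set of cardinality $\kappa\geq\max(\dim\cA,\aleph_0)$. Then $\cA$ is amenable if and only if $\cA[X]:=\cA\otimes\K[X]$ satisfies {\rm (N)}, if and only if $\cA[X]$ satisfies {\rm (M)}.
\end{corollary}

\begin{proof}
Suppose that $\cA$ is amenable. We apply Lemma~\ref{lem:induction} to $\cA[X]$, which has dimension $\kappa$. A finite set $\cF\subset\cA[X]$ lies in $\sspan{\cF_0}\otimes Q_s$ for some $s$, where $\cF_0\subset\cA$ is finite and $Q_n$ is the space of polynomials of degree at most $n$ in a suitable finite set of variables. Let $W\subset\cA$ be $(\cF_0,\varepsilon/2)$-F\o lner, and let $x\in X$ be a variable that does not occur in $C$. Then $W\otimes Q_nx$ meets $C$ trivially. It is $(\cF,\varepsilon)$-F\o lner for large $n$, because $\dim Q_{n+s}/\dim Q_n\to1$. So $\cA[X]$ satisfies (M), and hence (N).

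Conversely, (N) implies that $\cA[X]$ is amenable \cite[Proposition~4.4]{ALLW}. Let $\cF\subset\cA$ be finite and let $W\subset\cA[X]$ be $(\cF,\varepsilon)$-F\o lner. Order the monomials totally, and let $W_u\subset\cA$ be the space of $u$-coefficients of the elements of $W$ involving no monomial larger than $u$. Then $\dim W=\sum_u\dim W_u$ and $\cF^+W_u\subset(\cF^+W)_u$. Hence some $W_u$ is $(\cF,\varepsilon)$-F\o lner.
\end{proof}

\subsection{Dimension \texorpdfstring{$\aleph_1$}{aleph-one} over a countable field}
We use two standard facts about $\covM$, for which see \cite[Section~2.4]{BJ} and \cite[Sections~5 and~7]{Blass}. The second is due to Bartoszy\'nski \cite{Bartoszynski}.
\begin{itemize}
\item[(C1)] Given fewer than $\covM$ dense subsets of a countable partially ordered set, there is a filter meeting all of them.
\item[(C2)] There is a set $\cG\subset\N^\N$ of size $\covM$ such that for each $g\in\N^\N$ some $f\in\cG$ satisfies $f(j)\neq g(j)$ for all but finitely many $j$.
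\end{itemize}

\begin{lemma}\label{lem:generic}
Let $\K$ be countable and $\dim\cA<\covM$. Suppose that a countably dimensional subspace $C_0\subset\cA$ contains $(\cF,\varepsilon)$-F\o lner subspaces of arbitrarily large dimension, for all $\cF$ and $\varepsilon$. Then $\cA$ has a F\o lner basis.
\end{lemma}

\begin{proof}
The finite independent subsets of $C_0$ form a countable set, which we order by reverse inclusion. Let $D_{\cF,n}$ consist of those having a subset that spans an $(\cF,1/n)$-F\o lner subspace. This set is dense. Indeed, given a finite independent $S\subset C_0$, take an $(\cF,1/2n)$-F\o lner subspace $U\subset C_0$. If $\dim U$ is large compared with $|S|$, then a complement of $U\cap\sspan{S}$ in $U$ is $(\cF,1/n)$-F\o lner, and a basis of it can be added to $S$.

Apply (C1) to the sets $D_{\cF,n}$, with $\cF$ ranging over the finite subsets of an auxiliary basis of $\cA$. The union of the resulting filter is independent, and any basis containing it is a F\o lner basis.
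\end{proof}

\begin{theorem}\label{thm:aleph1}
If $\K$ is countable and $\covM>\aleph_1$, then every amenable $\K$-algebra of dimension $\aleph_1$ has a F\o lner basis.
\end{theorem}

\begin{proof}
An amenable algebra that is not properly amenable has a nonzero finite-dimensional left ideal \cite[Theorem~3.9]{ALLW}, and any basis containing a basis of that ideal is a F\o lner basis. So assume that $\cA$ is properly amenable. For $i=(\cF,n)$ choose an $(\cF,1/n)$-F\o lner subspace $W_i$ with $\dim W_i\geq n$, and define $\mu$ by \eqref{eq:mu}. Let $\theta$ be the supremum of $\mu(C)$ over all countably dimensional subspaces $C$. It is attained at some $C_0$, namely the sum of a maximizing sequence.

Suppose that $\theta=0$. Given a countably dimensional $C$, let $W_i'$ be a complement of $W_i\cap C$ in $W_i$. Then $\lim_\omega\dim W_i'/\dim W_i=1$. For given $\cF$ and $\varepsilon$, the space $W_i'$ is therefore $(\cF,\varepsilon)$-F\o lner for $\omega$-almost all $i$, and Lemma~\ref{lem:induction} applies.

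Suppose that $\theta>0$, and put $U_i:=W_i\cap C_0$. Given $\cF$, the space $C:=\cF^+C_0$ is countably dimensional and $\cF^+U_i\subset C\cap\cF^+W_i$. Hence
\[
\dim\cF^+U_i\leq\dim(C\cap W_i)+\dim(\cF^+W_i/W_i).
\]
Dividing by $\dim W_i$ gives $\lim_\omega\dim\cF^+U_i/\dim W_i\leq\mu(C)\leq\theta$. Since $\lim_\omega\dim U_i/\dim W_i=\theta$, we conclude that $\lim_\omega\dim\cF^+U_i/\dim U_i=1$ and $\lim_\omega\dim U_i=\infty$. Now Lemma~\ref{lem:generic} applies.
\end{proof}

\section{Sparse subspaces}\label{sec:sparse}

This section concerns vector spaces only. The following notion expresses that a subspace is uniformly far from being spanned by basis vectors.

\begin{definition}
Let $B$ be a basis of a vector space $E$. A subspace $N\subset E$ is \emph{$B$-sparse} if $\dim(N\cap\sspan{S})\leq\frac34|S|$ for every finite $S\subset B$.
\end{definition}

\begin{proposition}\label{prop:sparse}
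For every field $\K$ there are a vector space $M=\bigoplus_{m\in\N}M_m$, with all $M_m$ finite-dimensional, and a family $\fS$ of at most $\tau(\K)$ subspaces of $M$ with the following properties:
\begin{enumerate}
\item[(a)] Each $N\in\fS$ has infinite codimension in $M$ and is the direct sum of the spaces $N_m:=N\cap M_m$.
\item[(b)] Every intersection of finitely many members of $\fS$ is infinite-dimensional.
\item[(c)] Let $\Phi$ be a vector space of dimension $1$ or, if $\K$ is uncountable, of dimension at most $\aleph_0$. For every vector space $E\supset M\otimes\Phi$ and every basis $B$ of $E$, there is $N\in\fS$ such that $N\otimes\Phi$ is $B$-sparse.
\end{enumerate}
\end{proposition}

We first set up Koszmider's scheme \cite{Koszmider}, which ensures (a) and (b). Given integers $d_m\geq2$, put
\[
V_m:=\K^{d_m},\qquad M_m:=\bigotimes_{\sigma\in\{0,1\}^m}V_m .
\]
For $\sigma\in\{0,1\}^m$ and a line $\ell\subset V_m$, let $M_m(\sigma,\ell)\subset M_m$ be the subspace obtained by replacing the factor indexed by $\sigma$ with $\ell$. Let $\Omega$ be the set of sequences $f$ in which each $f(m)$ is a line in $V_m$. Given $\cG\subset\Omega$ with $|\cG|\leq2^{\aleph_0}$, choose distinct $x_f\in\{0,1\}^\N$ for $f\in\cG$, and define
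\[
N(f,n):=\bigoplus_{m\geq n}M_m\big(x_f|_m,\,f(m)\big),\qquad\fS:=\{N(f,n):f\in\cG,\ n\in\N\},
\]
where $x|_m$ is the initial segment of $x$ of length $m$.

Property (a) is clear. For finitely many distinct $f\in\cG$, the words $x_f|_m$ are distinct once $m$ is large. The corresponding subspaces of $M_m$ then restrict different tensor factors, so their intersection is nonzero. This gives (b). It remains to choose $(d_m)$ and $\cG$, with $|\cG|\leq\tau(\K)$, so that (c) holds.

\subsection{Infinite fields}
Take $d_m=2$ for all $m$. Let $\Phi$, $E$ and $B$ be as in (c), and write $M_{\leq m}:=M_1\oplus\dots\oplus M_m$. For a finite-dimensional subspace $Z\subset E$, let $Z^{(m)}$ be the projection of $Z\cap(M_{\leq m}\otimes\Phi)$ to $M_m\otimes\Phi$. Then $\sum_m\dim Z^{(m)}=\dim(Z\cap(M\otimes\Phi))\leq\dim Z$. Applying this identity to $Z\cap(N\otimes\Phi)$, for $N\in\fS$, gives
\begin{equation}\label{eq:graded}
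\dim\big(Z\cap(N\otimes\Phi)\big)\leq\sum_m\dim\big(Z^{(m)}\cap(N_m\otimes\Phi)\big).
\end{equation}
Call a line $\ell\subset\K^2$ \emph{heavy for $(Z,m)$} if, for some $\sigma\in\{0,1\}^m$,
\[
\dim\big(Z^{(m)}\cap(M_m(\sigma,\ell)\otimes\Phi)\big)>\tfrac12\dim Z^{(m)} .
\]
Since $M_m(\sigma,\ell)\cap M_m(\sigma,\ell')=0$ for $\ell\neq\ell'$, each $\sigma$ accounts for at most one heavy line. So at most $2^m$ lines are heavy for $(Z,m)$.

\begin{proof}[Proof of Proposition~\ref{prop:sparse} for uncountable $\K$]
Let $\cG$ consist of $\aleph_1$ distinct constant sequences. The space $M\otimes\Phi$ lies in the span of a countable set $B_0\subset B$, and $\sspan{S}^{(m)}$ depends only on $m$ and $S\cap B_0$. Hence only countably many lines are heavy for some pair $(\sspan{S},m)$ with $S\subset B$ finite. Choose $f\in\cG$ whose value is none of these, and put $N:=N(f,1)$. By \eqref{eq:graded}, $\dim(\sspan{S}\cap(N\otimes\Phi))\leq\frac12|S|$ for all finite $S\subset B$.
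\end{proof}

For a countable field, we need a bound on the number of lines to be avoided that does not depend on $B$.

\begin{proof}[Proof of Proposition~\ref{prop:sparse} for countably infinite $\K$]
Here $\Phi=\K$. Put
\[
D_m:=\dim M_{\leq m},\qquad h_m:=2^{m+4D_m^2}.
\]
Partition $\N$ into consecutive intervals $J_m$ with $|J_m|=h_m$, and identify the countably infinite set of lines in $V_m$ with $\N^{J_m}$. This identifies $\Omega$ with $\N^\N$. Take $\cG\subset\Omega$ as in (C2).

Given $E$ and $B$, let $\Lambda_m$ be the set of lines that are heavy for $(\sspan{S},m)$ for some $S\subset B$ with $|S|\leq4D_m$. Consider the vectors of $M_{\leq m}$ whose support with respect to $B$ has at most $4D_m$ elements. At most $D_m$ of them suffice to span the others, so they are all supported in one set $T_m\subset B$ with $|T_m|\leq4D_m^2$. For $|S|\leq4D_m$, the space $\sspan{S}\cap M_{\leq m}$ thus depends only on $S\cap T_m$. It follows that $|\Lambda_m|\leq h_m$.

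Choose $s_j\in\N^{J_m}$, for $j\in J_m$, so that $\Lambda_m\subset\{s_j:j\in J_m\}$, and define $g(j):=s_j(j)$. By (C2) there are $f\in\cG$ and $n$ such that, for all $m\geq n$, the function $f$ differs from $g$ at every point of $J_m$. For these $m$, the line $f|_{J_m}$ is not in $\Lambda_m$.

Put $N:=N(f,n)$ and apply \eqref{eq:graded} to $Z=\sspan{S}$. The indices $m$ with $4D_m<|S|$ form an initial segment, and together they contribute at most $|S|/4$. Every other index contributes at most $\frac12\dim Z^{(m)}$, so these contribute at most $|S|/2$ in total. Hence $N$ is $B$-sparse.
\end{proof}

\subsection{Finite fields}
Let $|\K|=q$. Now there are too few lines for the preceding count. Instead we let $d_m$ grow and show that most lines are harmless.

\begin{lemma}\label{lem:finite}
Let $V$ be a vector space of dimension $re$, with $r\geq2$ and $e\geq1$. Let $Y\neq0$ be finite-dimensional, and let $(u_b)_{b\in B}$ be a family of vectors in a space $E\supset V\otimes Y$. For a subspace $U\subset V$ and a finite set $S\subset B$, let $\rk_U(S)$ be the rank of $(u_b)_{b\in S}$ in $E/(U\otimes Y)$. Suppose that $\theta>1/r$ and that $\rk_0(S)\geq\theta|S|$ for all $S$. Call a line $\ell\subset V$ \emph{bad} if $\rk_\ell(S)<(\theta-1/r)|S|$ for some $S$. Then the proportion of bad lines is at most
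\[
r^3\,\dim(V\otimes Y)^2\,q^{1-e}.
\]
\end{lemma}

\begin{proof}
Put $\theta':=\theta-1/r$. For each bad $\ell$, choose a set $S_\ell$ that is minimal with $\rk_\ell(S_\ell)<\theta'|S_\ell|$. For a set $X$ of bad lines, put $S_X:=\bigcup_{\ell\in X}S_\ell$ and $Z_X:=\sspan{u_b:b\in S_X}$. We claim that if $X\neq\emptyset$ and all its lines lie in a subspace $U$, then
\begin{equation}\label{eq:dense}
\dim\big(Z_X\cap(U\otimes Y)\big)>|S_X|/r .
\end{equation}
Indeed, for $\ell\in X$ and any finite $S'\subset B$, minimality gives
\[
\rk_U(S'\cup S_\ell)-\rk_U(S')\leq\rk_\ell(S_\ell)-\rk_\ell(S_\ell\cap S')\leq\theta'|S_\ell\setminus S'|,
\]
and the last inequality is strict for $S'=\emptyset$. Adding the sets $S_\ell$ one at a time yields $\rk_U(S_X)<\theta'|S_X|$. The left side of \eqref{eq:dense} is $\rk_0(S_X)-\rk_U(S_X)$, so the claim follows. Taking $U=V$, we see that the union of all the $S_\ell$ has fewer than $n:=r\dim(V\otimes Y)$ elements.

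Let $L$ be the number of lines in $V$, and let $L_0\geq q^{e-1}$ be the number of lines in an $e$-dimensional space. Put $p:=L_0/L$ and $t:=rn/p$. Suppose that there are at least $nt$ bad lines. Starting with all of them, repeat the following step as long as possible: if some $b$ lies in $S_\ell$ for at least one but fewer than $t$ of the remaining lines $\ell$, discard those lines. Each $b$ is used at most once, so a nonempty set $X$ of lines remains. Every $b\in S_X$ lies in $S_\ell$ for at least $t$ lines $\ell\in X$.

Choose uniformly at random a decomposition $V=U_1\oplus\dots\oplus U_r$ into subspaces of dimension $e$, and put $X_j:=\{\ell\in X:\ell\subset U_j\}$. A given line lies in $U_j$ with probability $p$. Two distinct lines both do so with probability
\[
\frac{L_0(L_0-1)}{L(L-1)}\leq p^2 .
\]
For $b\in S_X$, the number $\zeta$ of lines $\ell\in X_j$ with $b\in S_\ell$ therefore satisfies $\operatorname{Var}\zeta\leq\mathbb{E}\zeta$ and $\mathbb{E}\zeta\geq tp=rn$. By Chebyshev's inequality, $\zeta=0$ with probability at most $1/(rn)$. There are fewer than $rn$ pairs $(b,j)$, so some decomposition satisfies $S_{X_j}=S_X$ for all $j$.

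By \eqref{eq:dense}, the space $Z_X$ then meets each of the $r$ independent subspaces $U_j\otimes Y$ in dimension greater than $|S_X|/r$. This contradicts $\dim Z_X\leq|S_X|$. So the proportion of bad lines is less than $nt/L=rn^2/L_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse} for finite $\K$]
Again $\Phi=\K$. Put $r_m:=2^{m+1}$ and $d_m:=r_me_m$, where $e_m$ is so large that
\[
r_m^3\,(\dim M_m)^2\,q^{1-e_m}\leq4^{-m}.
\]
This is possible because $\dim M_m=(r_me_m)^{2^m}$ is a polynomial in $e_m$. Give $\Omega$ the product of the uniform probability measures. This is an atomless standard probability space, so it has a non-null subset $\cG$ of size $\nonN$.

Let $E$ and $B$ be given, and fix $n\in\N$. For $m\geq n-1$ put $\theta_m:=1-\sum_{k=n}^m1/r_k\geq\frac12$, and consider the following condition on $f\in\Omega$:
\begin{itemize}
\item[$(*_m)$] For all $\sigma\in\{0,1\}^m$, every finite $S\subset B$ has rank at least $\theta_m|S|$ modulo $\bigoplus_{k=n}^mM_k(\sigma|_k,f(k))$.
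\end{itemize}
It depends only on $f(n),\dots,f(m)$, and $(*_{n-1})$ always holds.

Fix values of $f(n),\dots,f(m-1)$ satisfying $(*_{m-1})$. For each $\sigma\in\{0,1\}^m$, apply Lemma~\ref{lem:finite} to the image of $B$ in $E/\bigoplus_{k=n}^{m-1}M_k(\sigma|_k,f(k))$. This quotient contains $M_m=V_m\otimes Y$, where $V_m$ is the factor indexed by $\sigma$. We find that $(*_m)$ fails with conditional probability at most $2^m4^{-m}$. Thus all the conditions $(*_m)$, $m\geq n$, hold with probability at least $1-2^{1-n}$.

Consequently almost every $f$ satisfies all these conditions for some $n$, and so does some $f\in\cG$. For finite $S\subset B$, the space $N(f,n)\cap\sspan{S}$ lies in a finite partial sum of $N(f,n)$, so it has dimension at most $|S|/2$.
\end{proof}

\section{Amenable algebras all of whose bases are paradoxical}\label{sec:counter}

We will realize the members of $\fS$ through right annihilators. Their common vectors will supply F\o lner subspaces, and their sparseness will supply paradoxical decompositions by way of the next lemma.

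\begin{lemma}\label{lem:criterion}
Let $B$ be a basis of an algebra $\cA$. Suppose that $t_1,\dots,t_8\in\cA$ have the same right annihilator $L$, and that the sum $t_1\cA+\dots+t_8\cA$ is direct. If $L$ is $B$-sparse, then $B$ is paradoxical.
\end{lemma}

\begin{proof}
For finite $S\subset B$ we have
\[
\dim\sum_jt_j\sspan{S}=8\big(|S|-\dim(L\cap\sspan{S})\big)\geq2|S| .
\]
Now apply Lemma~\ref{lem:rado}.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $\K$ be a field and $\lambda\geq\tau(\K)$. There is a unital, properly amenable $\K$-algebra of dimension $\lambda$ every basis of which is paradoxical. In particular, it has no invariant dimension-measure. If $\K$ is uncountable and $\lambda=\aleph_1$, the algebra can be chosen primitive.
\end{theorem}

\begin{proof}
\emph{Construction.} Take $M$ and $\fS$ from Proposition~\ref{prop:sparse}, and put
\[
H:=M\oplus H_0\oplus H_1\oplus\dots\oplus H_8,
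\]
where $\dim H_0=1$ and $\dim H_j=\aleph_0$ for $j\geq1$. Fix a basis of $H$ that is a union of bases of the spaces $M_m$ and $H_j$. Let $\varphi$ be the coordinate functional belonging to $H_0$. If $\K$ is countable, put $\Phi:=\K\varphi$. If $\K$ is uncountable, let $\Phi$ be the span of all coordinate functionals.

For $N\in\fS$, the quotient $H/N$ has a basis consisting of bases of the spaces $M_m/N_m$ and the given bases of $H_0,\dots,H_8$. For $1\leq j\leq8$, map this basis injectively into the basis of $H_j$. We obtain an operator $t_{N,j}\in\operatorname{End}_\K(H)$ with
\[
\ker t_{N,j}=N,\qquad t_{N,j}H\subset H_j .
\]
Each row of its matrix has finitely many nonzero entries, and $\varphi\circ t_{N,j}=0$. In both cases, therefore, $\Phi\circ t_{N,j}\subset\Phi$.

Identify $h\otimes\psi\in H\otimes\Phi$ with the operator $v\mapsto\psi(v)h$. Let $J$ be the span of all nonempty products of the operators $t_{N,j}$. Then
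\[
\cA:=\K1+(H\otimes\Phi)+J
\]
is a unital subalgebra of $\operatorname{End}_\K(H)$, and $\dim\cA\leq\tau(\K)$.

\smallskip
\emph{Proper amenability.} Let $\cF\subset\cA$ be finite. An element of $J$ vanishes on an intersection of finitely many members of $\fS$, and an element of $H\otimes\Phi$ vanishes on a subspace of finite codimension. By Proposition~\ref{prop:sparse}(b), there is an infinite-dimensional subspace $N'\subset M$ on which every element of $\cF$ acts as a scalar. Every subspace of $N'\otimes\varphi\subset\cA$ is then invariant under left multiplication by $\cF$. So there are F\o lner subspaces of every finite positive dimension.

\smallskip
\emph{Paradoxicality.} We claim that $\rann(t_{N,j})=N\otimes\Phi$. The inclusion $\supset$ is clear. Conversely, let $a=\alpha1+u+g$, with $u\in H\otimes\Phi$ and $g\in J$, and suppose that $t_{N,j}a=0$, that is, $aH\subset N$. Let $P\in\operatorname{End}_\K(H)$ be the projection onto $M$ along $H_0\oplus\dots\oplus H_8$. Since $Pg=0$, we have
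\[
a=Pa=\alpha P+Pu .
\]
If $\alpha\neq0$, then $M\subset N+PuH$. This is impossible, because $u$ has finite rank and $N$ has infinite codimension in $M$. So $a=Pu\in M\otimes\Phi$, and $aH\subset N$ forces $a\in N\otimes\Phi$. This proves the claim.

The sum $\sum_jt_{N,j}\cA$ is direct, since the elements of its $j$-th summand have range in $H_j$. Given any basis $B$ of $\cA$, Proposition~\ref{prop:sparse}(c), applied with $E=\cA$, gives $N\in\fS$ such that $N\otimes\Phi$ is $B$-sparse. By Lemma~\ref{lem:criterion}, $B$ is paradoxical. By Theorem~\ref{thm:fixed}, no invariant dimension-measure is associated to it.

\smallskip
\emph{Dimension and primitivity.} Let $R$ be the free unital algebra on $\lambda$ generators, eight of which we call $y_1,\dots,y_8$. The algebra $\cA\times R$ has dimension $\lambda$, and it is properly amenable by the same subspaces as above. The elements $(t_{N,j},y_j)$, $1\leq j\leq8$, generate independent right ideals and have right annihilator $(N\otimes\Phi)\times0$. Taking $E=\cA\times R$, we see as before that every basis is paradoxical.

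If $\K$ is uncountable, then $\cA$ itself contains all matrix units, so $H$ is a faithful simple $\cA$-module. Also $\dim\cA\leq\aleph_1$, and equality holds by \cite[Corollary~4.7]{ALLW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
Part (1) follows from Theorem~\ref{thm:counter} and \cite[Corollary~4.7]{ALLW}. Part (2) follows from Theorems~\ref{thm:aleph1} and~\ref{thm:counter}. For (3), the continuum hypothesis gives $\tau(\K)=\aleph_1$, so the alternative fails in dimension $\aleph_1$. Martin's axiom together with $2^{\aleph_0}>\aleph_1$ gives $\covM>\aleph_1$, so the alternative holds in that dimension. Both hypotheses are consistent relative to ZFC.
\end{proof}

\begin{remark}
\begin{enumerate}
\item[(i)] The primitive example shows that in Theorem~\ref{thm:positive} simplicity cannot be replaced by primitivity, nor the absence of zero-divisors by primeness. It has nonzero right ideals $h\otimes\Phi$ of countable dimension; part (1) of that theorem predicts such small right ideals.
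\item[(ii)] In all our examples the countably dimensional space $M\otimes\varphi$ contains arbitrarily large F\o lner subspaces. By Lemma~\ref{lem:generic}, over a countably infinite field $\covM$ is exactly the least dimension of a counterexample with this feature.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Amitsur} S.~A. Amitsur, \emph{Generalized polynomial identities and pivotal monomials}, Trans. Amer. Math. Soc. \textbf{114} (1965), 210--226.

\bibitem{ALLW} P.~Ara, K.~Li, F.~Lled\'o and J.~Wu, \emph{Amenability of coarse spaces and $\mathbb{K}$-algebras}, Bull. Math. Sci. \textbf{8} (2018), 257--306; arXiv:1607.00328.

\bibitem{ALM} P.~Ara, F.~Lled\'o and D.~Mart\'inez, \emph{Amenability and paradoxicality in semigroups and $C^*$-algebras}, J. Funct. Anal. \textbf{279} (2020); arXiv:1904.13133.

\bibitem{Bartoszynski} T.~Bartoszy\'nski, \emph{Combinatorial aspects of measure and category}, Fund. Math. \textbf{127} (1987), 225--239.

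\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A~K~Peters, 1995.

\bibitem{Blass} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{Elek} G.~Elek, \emph{The amenability of affine algebras}, J. Algebra \textbf{264} (2003), 469--478.

\bibitem{Folner} E.~F\o lner, \emph{On groups with full Banach mean value}, Math. Scand. \textbf{3} (1955), 243--254.

\bibitem{Greenfeld} B.~Greenfeld, \emph{Amenability is not sensitive to the base field}, arXiv:2608.08161.

\bibitem{Koszmider} P.~Koszmider, \emph{A non-diagonalizable pure state}, Proc. Natl. Acad. Sci. USA \textbf{117} (2020); arXiv:2002.05230.

\bibitem{KL} G.~R. Krause and T.~H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem{LO} K.~Lorensen and J.~\"Oinert, \emph{Rank conditions and amenability for rings associated to graphs}, arXiv:2404.07093.

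\bibitem{Rado} R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. Oxford Ser. \textbf{13} (1942), 83--89.

\bibitem{Wagon} S.~Wagon, \emph{The Banach--Tarski Paradox}, Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
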